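\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the Index Theorem\\ for Manifolds with Generalised Hyperbolic Cusps}
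\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochs and Wang expressed the equivariant index of a Dirac operator on a complete manifold with $\varphi$-cusps in terms of a fixed-point integral and a cusp contribution, which is built from Sturm--Liouville operators on a half-line. We derive their theorem from the local equivariant index theorem by two integrations by parts, one on each side of a cross-section of the cusps. No index theorem for noncompact manifolds or manifolds with boundary is used, and the hypothesis on $\varphi'$ is not needed. The published formula requires two corrections of normalisation, a sign and a density factor. We prove the corrected formula, and show by an example that both changes are necessary. We also find that the cusp contribution always equals the delocalised $\eta$-invariant.
\end{abstract}

\section{Introduction}

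\subsection*{Index theory on manifolds with ends}

When a Dirac operator on a complete, noncompact manifold is Fredholm, its index usually differs from the integral of the local index density by a term that depends on the ends. For cylindrical ends, this term is given by the $\eta$-invariant of Atiyah, Patodi and Singer (APS)~\cite{APS}, or by Donnelly's equivariant version of it~\cite{Donnelly}. Hochs and Wang~\cite{HW} treated a class of ends that contains both cylinders and hyperbolic cusps.

Their proof takes two papers. In~\cite{HWa}, parametrices are glued to obtain an index theorem for operators that are invertible at infinity, under several assumptions on a boundary value problem. In~\cite{HW}, these assumptions are verified and the resulting term is computed. The purpose of this paper is to give a direct proof.

\subsection*{$\varphi$-cusps}

Let $M$ be a complete Riemannian manifold of even dimension $p$, with a Dirac operator $D$ that is equivariant for a compact Lie group $G$. Outside a compact set $Z$ with boundary $N$, we take $M$ to be $N\times(a,\infty)$, with metric and Dirac operator
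\[
e^{2\varphi(x)}(B_N+dx^2)\qquad\text{and}\qquad
e^{-\varphi}\sigma\Big(\frac{\partial}{\partial x}+D_N+\frac{p-1}{2}\varphi'\Big).
\]
Here $D_N$ is an invertible Dirac operator on $N$. Cylinders correspond to $\varphi=0$, and hyperbolic cusps to $\varphi(x)=-\log x$.

\subsection*{Results}

Theorem~\ref{thm main} says that if $\varphi$ is bounded above, then $D$ is Fredholm, and for all $g\in G$ and $a'>a$,
\begin{equation}\label{eq intro}
\ind_G(D)(g)=\int_{Z^g\cup(N^g\times(a,a'])}\AS_g(D)+\frac12\,\eta^\varphi_g(D_N^+,a').
\end{equation}
The last term is the cusp contribution of Definition~\ref{def eta}. Theorem~\ref{thm main} contains every part of the main result of~\cite{HW}, Theorem~2.16 there, subject to one qualification. In~\cite{HW}, the last term of~\eqref{eq intro} carries an additional factor $-e^{-p\varphi(a')}$. With that factor the formula is false; see Remark~\ref{rem normalisation} and Example~\ref{ex sign}.

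The idea of the proof is as follows. The index is the integral over $M$ of the pointwise supertrace of $gP$, where $P$ is the projection onto $\ker D$. We cut this integral at $N\times\{a'\}$.
\begin{enumerate}
\item[(1)] By Green's formula, the inner part is the fixed-point integral plus the total flux of the heat kernel of $D$ through the cut.
\item[(2)] By an integration by parts on a half-line, for one eigensection of $D_N^+$ at a time, the outer part is half the cusp contribution minus the same flux.
\end{enumerate}
Adding the two parts gives~\eqref{eq intro}. The flux itself never has to be computed.

Section~\ref{sec cyl} is not needed for the proof. It contains the example just mentioned, and shows that $\eta_g^\varphi(D_N^+,a')$ is the delocalised $\eta$-invariant of $D_N^+$, whatever $\varphi$ and $a'$ are.

\section{Preliminaries and result}

Let $M$ be a complete Riemannian manifold of even dimension $p$. Let $S=S^+\oplus S^-$ be a graded Hermitian Clifford module over $M$ with a Hermitian Clifford connection. Its Dirac operator $D$ is essentially self-adjoint~\cite{Chernoff}. We also write $D$ for the closure, and $D^\pm$ for its restriction to sections of $S^\pm$. A compact Lie group $G$ acts on $M$ and $S$, preserving all structure, and $g$ is an element of~$G$. Inner products are linear in the first argument.

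\subsection{Dirac operators on $\varphi$-cusps}

We recall the setting of~\cite{HW}.

\begin{Definition}
Let $\varphi\in C^\infty(a,\infty)$. We say that $M$ has \emph{$\varphi$-cusps} if, for some compact $G$-invariant set $Z$ with smooth boundary $N$, the complement $C=M\setminus Z$ is equivariantly isometric to $N\times(a,\infty)$ with the metric $e^{2\varphi}(B_N+dx^2)$. Here $B_N$ is the metric of $N$, and the isometry is required to extend continuously to $\overline C$, taking $N$ to $N\times\{a\}$.
\end{Definition}

We assume that $M$ has $\varphi$-cusps, that $S|_C=S|_N\times(a,\infty)$ as a graded Hermitian $G$-bundle, and that
\begin{equation}\label{eq D}
D|_C=e^{-\varphi}\sigma\Big(\frac{\partial}{\partial x}+D_N+\frac{p-1}{2}\varphi'\Big).
\end{equation}
Here $D_N=D_N^+\oplus D_N^-$ is an invertible, equivariant Dirac operator on $S^+|_N\oplus S^-|_N$, and $\sigma$ is an odd, equivariant, unitary endomorphism of $S|_N$ that anticommutes with $D_N$. Comparing symbols shows that $\sigma$ is Clifford multiplication by a unit vector, so $\sigma^2=-1$. Fix $b>0$ with $D_N^2\geq b^2$.

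\begin{Definition}
The cusps are \emph{weakly admissible} if $\varphi$ is bounded above and $\limsup_{x\to\infty}|\varphi'(x)|<b$. They are \emph{strongly admissible} if $\varphi(x)\to-\infty$ and $\varphi'(x)\to0$ as $x\to\infty$.
\end{Definition}

The distance from $Z$ to $N\times\{x\}$ is
\[
y=\xi(x):=\int_a^x e^{\varphi(x')}\,dx'.
\]
By completeness, $\xi$ is a diffeomorphism from $(a,\infty)$ onto $(0,\infty)$. Set $h:=e^{-\varphi\circ\xi^{-1}}$. The hypersurface at distance $y$ from $Z$ has volume $h(y)^{1-p}\vol(N)$, so $h$ is smooth and positive on the closed half-line $[0,\infty)$.

\subsection{Sturm--Liouville operators}\label{sec SL}

For $\lambda>0$, let $A_\lambda$ be the closure in $L^2(0,\infty)$ of the operator $\frac{d}{dy}+\lambda h$ on $C_c^\infty(0,\infty)$. Then $\Delta_\lambda:=A_\lambda^*A_\lambda$ is the Friedrichs extension of
\begin{equation}\label{eq q}
-\frac{d^2}{dy^2}+q_\lambda,\qquad
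q_\lambda:=\lambda^2h^2-\lambda h'=\lambda\big((\lambda+\varphi')e^{-2\varphi}\big)\circ\xi^{-1}.
\end{equation}
This potential is called $q_\lambda^+$ in~\cite{HW}. An operator $-d^2/dy^2+q$ that is nonnegative on $C_c^\infty(0,\infty)$ is in the limit point case at infinity~\cite{Hartman}. So $\Delta_\lambda$ is the only self-adjoint realisation of~\eqref{eq q} with the Dirichlet condition at $0$.

Let $\theta^\lambda_\nu$ solve $-\theta''+q_\lambda\theta=\nu\theta$, with $\theta(0)=0$ and $\theta'(0)=1$. The Weyl--Titchmarsh theorem \cite[Chapter~2]{LS} provides a spectral measure $d\rho^\lambda$ such that the transform $\hat f(\nu)=\int_0^\infty f\,\theta_\nu^\lambda\,dy$ is unitary from $L^2(0,\infty)$ onto $L^2(\R,d\rho^\lambda)$, and turns $\Delta_\lambda$ into multiplication by $\nu$. Hence the kernel $E_s$ of $e^{-s\Delta_\lambda}$ satisfies
\[
\partial_y^kE_s(y,y')=\int_\R e^{-s\nu}\,\partial_y^k\theta^\lambda_\nu(y)\,\theta^\lambda_\nu(y')\,d\rho^\lambda(\nu),\qquad k=0,1,
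\]
with absolute convergence. (The function $\partial_y^kE_s(y,\cdot)$ is in $L^2$ by elliptic regularity. Testing against functions with compactly supported transforms shows that its transform is $e^{-s\nu}\partial_y^k\theta^\lambda_\nu(y)$. Now apply Parseval's identity at time $s/2$.) In particular, the kernel of $A_\lambda e^{-s\Delta_\lambda}$ has the real value
\begin{equation}\label{eq F}
F_\lambda(s,y):=\int_\R e^{-s\nu}\,\theta^\lambda_\nu(y)\big((\theta^\lambda_\nu)'(y)+\lambda h(y)\theta^\lambda_\nu(y)\big)\,d\rho^\lambda(\nu)
\end{equation}
at the point $(y,y)$.

\subsection{The index theorem}

\begin{Definition}\label{def eta}
For $a'>a$, the \emph{cusp contribution} is
\begin{equation}\label{eq eta}
\eta_g^\varphi(D_N^+,a'):=2\int_0^\infty\sum_{\lambda\in\spec(D_N^+)}\sgn(\lambda)\tr\big(g|_{\ker(D_N^+-\lambda)}\big)\,F_{|\lambda|}(s,\xi(a'))\,ds.
\end{equation}
The spectrum of $D_N^+$ is called \emph{$g$-symmetric} if $\tr(g|_{\ker(D_N^+-\lambda)})$ is an even function of $\lambda\in\R$.
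\end{Definition}

We write $\ind_G(D)(g)=\tr(g|_{\ker D^+})-\tr(g|_{\ker D^-})$. The Atiyah--Segal--Singer integrand on the fixed-point set $M^g$, as in~\cite[Theorem~6.16]{BGV}, is denoted by $\AS_g(D)$.

\begin{Theorem}[Hochs--Wang, with corrected normalisation]\label{thm main}
Suppose that $M$ has $\varphi$-cusps with $\varphi$ bounded above, as is the case for weakly admissible cusps. Suppose that $D$ has the form~\eqref{eq D}, with $D_N$ invertible. Then $D$ is Fredholm. For every $a'>a$, the expression~\eqref{eq eta} converges, and
\begin{equation}\label{eq main}
\ind_G(D)(g)=\int_{Z^g\cup(N^g\times(a,a'])}\AS_g(D)+\frac12\,\eta^\varphi_g(D_N^+,a').
\end{equation}
In addition, the following hold.
\begin{enumerate}
\item[(a)] The cusp contribution has a limit as $a'\downarrow a$, and
\[
\ind_G(D)(g)=\int_{Z^g}\AS_g(D)+\frac12\lim_{a'\downarrow a}\eta^\varphi_g(D_N^+,a').
\]
\item[(b)] If $\int_{M^g}\AS_g(D)$ converges, then the cusp contribution has a limit as $a'\to\infty$, and
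\[
\ind_G(D)(g)=\int_{M^g}\AS_g(D)+\frac12\lim_{a'\to\infty}\eta^\varphi_g(D_N^+,a').
\]
\item[(c)] The cusp contribution vanishes for every $a'>a$ if the spectrum of $D_N^+$ is $g$-symmetric.
\item[(d)] For strongly admissible cusps, each $\Delta_\lambda$ has discrete spectrum, so that~\eqref{eq F} is a sum.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem normalisation}
The formulas in~\cite{HW} differ from these in two ways.

First, \cite[Definition~2.14]{HW} is $e^{-p\varphi(a')}$ times~\eqref{eq eta}. This factor arises in~\cite[Section~3]{HW} because a kernel defined with respect to the density $e^{p\varphi}\,dn\,dx$ is integrated over a cross-section against $dn$. It has no effect on the convergence or the vanishing of~\eqref{eq eta}.

Second, the coefficient of the cusp contribution in~\cite[Theorem~2.16]{HW} is $-\frac12$. That is the right sign if the operator on $N$ is defined using the normal that points into $Z$, as in~\cite{APS}. The coordinate $x$ in~\eqref{eq D} points out of $Z$, so that operator is $-D_N^+$, and~\eqref{eq eta} is odd in $D_N^+$.

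Example~\ref{ex sign} shows that both corrections are forced.
\end{Remark}

\subsection{Relations to other results}

Hochs and Wang deduce their theorem from~\cite[Theorem~2.2]{HWa}, whose proof extends the parametrix method of~\cite{HWW}. To apply it, they describe Sobolev domains with APS boundary conditions, construct inverses, and determine adjoints \cite[Section~3]{HW}. From their work we keep the change of variables in Section~\ref{sec transform}, and the idea of comparing $D$ with an APS realisation on $C$. We use none of their results. The parametrices and the analysis of their remainders are replaced by Propositions~\ref{prop inner} and~\ref{prop outer}, and the realisation on $C$ is self-adjoint by construction. The only index-theoretic input is the local index theorem on closed manifolds, on which their proof also rests.

Several ingredients are classical. The Fredholm argument in Lemma~\ref{lem gap} is the usual one for operators invertible at infinity~\cite{Anghel,GL}. Lemma~\ref{lem local} is Kac's principle of not feeling the boundary. The flux identity~\eqref{eq flux} is a heat kernel form of the divergence identity for the axial current used by Callias~\cite{Callias}; differentiating a heat supertrace in time is also the basis of Melrose's proof of the APS theorem~\cite{Melrose}. The step that we believe to be new is the exact identity for a single mode in Lemma~\ref{lem mode}. It lets us keep the cut at a finite distance, so that heat kernels need only be estimated on compact sets.

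Chen, Liu, Wang and Yu~\cite{CLWY} have a related formula with a delocalised $\eta$-invariant at infinity. Moroianu~\cite{Moroianu} showed that the index of a twisted spin Dirac operator is unchanged under a class of conformal changes, which includes the passage from $\varphi=0$ to $\varphi=-\mu\log x$ for $\mu>0$. An argument of that kind computes the index from the theorems of APS and Donnelly. It presupposes the case $\varphi=0$, however, and does not by itself say anything about~\eqref{eq eta}. We combine it with Theorem~\ref{thm main} in Section~\ref{sec cyl}.

\section{Proof of Theorem~\ref{thm main}}

After some preparation, we reduce the theorem to two propositions in Section~\ref{sec reduction}. These are proved in Sections~\ref{sec inner} and~\ref{sec outer}.

\subsection{The Dirac operator on the cusps}\label{sec transform}

We use the coordinate $y=\xi(x)$ on $C$, multiply sections by $e^{(p-1)\varphi/2}$, and identify $S^-|_N$ with $S^+|_N$ via $\sigma$. The Riemannian density is $e^{p\varphi}\,dn\,dx=e^{(p-1)\varphi}\,dn\,dy$, so this identifies each of the spaces $L^2(S^\pm|_C)$ unitarily and equivariantly with $L^2(0,\infty)\otimes L^2(S^+|_N)$. By~\eqref{eq D},
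\begin{equation}\label{eq normal}
D^\pm|_C=\pm\frac{\partial}{\partial y}+hD_N^+.
\end{equation}
Sections and kernels over $C$ will always be written in this form. Choose an orthonormal basis $(e_j)$ of $L^2(S^+|_N)$ with
\[
D_N^+e_j=\lambda_je_j,\qquad ge_j=z_je_j,\qquad |z_j|=1.
\]
The \emph{$j$th mode} of a section $u$ of $S^\pm|_C$ is the function $u_j(y):=(u(y),e_j)$. On this mode, $D^\pm$ acts as $\pm\frac{d}{dy}+\lambda_jh$.

Let $D_C^+$ be the direct sum over $j$ of the closed operators
\begin{equation}\label{eq DC}
A_{\lambda_j}\quad\text{if }\lambda_j>0,\qquad\qquad -A_{|\lambda_j|}^*\quad\text{if }\lambda_j<0,
\end{equation}
and let $D_C^-:=(D_C^+)^*$. The odd operator $D_C$ on $L^2(S|_C)$ with these components is self-adjoint, and it agrees with $D$ on $\Gamma_c^\infty(S|_C)$.

\begin{Lemma}\label{lem gap}
The operator $D_C$ has a bounded inverse, and $D$ is Fredholm.
\end{Lemma}

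\begin{proof}
Since $\varphi$ is bounded above, $\kappa:=b\inf h$ is positive. For $f\in C_c^\infty(0,\infty)$ and $\lambda\in\R$, we have $\operatorname{Re}(\pm f'+\lambda hf,f)=\lambda\int h|f|^2$. So
\begin{equation}\label{eq lower}
\|\pm f'+\lambda hf\|\geq\kappa\|f\|\qquad\text{if }|\lambda|\geq b.
\end{equation}
For $\lambda\geq b$, the kernel of $A_\lambda^*$ is zero, because $\exp(\lambda\int_0^yh)$ is not in $L^2$. Together with~\eqref{eq lower}, this shows that $A_\lambda$, and hence $A_\lambda^*$, has an inverse of norm at most $1/\kappa$. So the same holds for $D_C$.

Summing~\eqref{eq lower} over modes gives $\|Du\|\geq\kappa\|u\|$ for $u\in\Gamma_c^\infty(S|_C)$. Let $\psi\in C_c^\infty(M)$ equal $1$ near $Z$. Applying the estimate to $(1-\psi)u$, we get
\[
\|u\|\leq\mathrm{const}\cdot\big(\|Du\|+\|u\|_{L^2(\supp\psi)}\big)
\]
for $u\in\Gamma_c^\infty(S)$, and hence on the domain of $D$. Restriction from this domain to $L^2(\supp\psi)$ is compact by Rellich's lemma. So the self-adjoint operator $D$ has finite-dimensional kernel and closed range.
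\end{proof}

\subsection{Heat kernels}\label{sec heat}

Convergence in $C^\infty$ will mean locally uniform convergence of all derivatives. Let $T$ be $D$ or $D_C$, and let $P_T$ be the projection onto its kernel. Thus $P:=P_D$ has finite rank, and $P_{D_C}=0$. By interior elliptic estimates, $T^ke^{-sT^2}$ maps $L^2$ continuously to smooth sections for $s>0$. By duality it is also defined on compactly supported distributions, and it has a smooth kernel. By Lemma~\ref{lem gap}, the norm of $T^k(e^{-sT^2}-P_T)$ decays exponentially as $s\to\infty$, for every $k$. The same elliptic estimates then show that
\begin{equation}\label{eq large}
e^{-sT^2}\to P_T\quad\text{exponentially fast in $C^\infty$ as $s\to\infty$,}
\end{equation}
both as kernels and when applied to a fixed $L^2$-section. For small $s$, we use the following fact.

\begin{Lemma}\label{lem local}
Let $T_1$ and $T_2$ be self-adjoint extensions of Dirac operators on two manifolds, which coincide on a common open subset $U$. Put $R_s=e^{-sT_1^2}-e^{-sT_2^2}$ over $U$. Then, as $s\downarrow0$, the kernel of $R_s$ is $O(s^\infty)$ in $C^\infty(U\times U)$, and $R_sw$ is $O(s^\infty)$ in $C^\infty(U)$ for every $L^2$-section $w$ over $U$.
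\end{Lemma}

\begin{proof}
Let $L$ be the square of the Dirac operator on $U$. The section $R_sw$ is annihilated by $\partial_s+L$, and the kernel of $R_s$ by $\partial_s+\frac12(L\otimes1+1\otimes L^{t})$. Both tend to zero as distributions when $s\downarrow0$, because $R_s\to0$ strongly. So their extensions by zero to $s\leq0$ are distributional solutions of the same heat equations, on $\R\times U$ and $\R\times U\times U$ respectively. Heat operators are hypoelliptic. The extensions are therefore smooth, and so vanish to infinite order at $s=0$.
\end{proof}

For an operator $K$ with a smooth kernel and a set $X\subset M$, put $\Str_X(K):=\int_X\str K(m,m)\,dm$, where $\str$ is the fibrewise supertrace. We quote two standard results on the limit $s\downarrow0$.
\begin{enumerate}
\item[(H1)] \emph{The heat kernel expansion} \cite[Theorem~2.30]{BGV}. The kernel of $e^{-sD^2}$ is $O(s^\infty)$ away from the diagonal. Near the diagonal, it has an asymptotic expansion
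\[
(4\pi s)^{-p/2}e^{-d(m,m')^2/4s}\sum_{k\geq0}s^k\Phi_k(m,m')
\]
with smooth $\Phi_k$. Both statements are locally uniform and may be differentiated.
\item[(H2)] \emph{The local equivariant index theorem} \cite[Theorems~6.11 and~6.16]{BGV}. For $\psi\in C_c^\infty(M)$,
\[
\lim_{s\downarrow0}\Str_M\big(\psi\, ge^{-sD^2}\big)=\int_{M^g}\psi\AS_g(D).
\]
\end{enumerate}
In~\cite{BGV} the manifold is closed. The statements carry over to $M$ by Lemma~\ref{lem local}, because any compact part of $M$ lies in a closed $G$-manifold with a Dirac operator extending $D$: make $\varphi$ constant further out, cut the resulting cylinder, and take the double.

\subsection{Reduction to two propositions}\label{sec reduction}

For $y>0$, let $M_y:=Z\cup(N\times(0,y])$. Let $Q$ be an operator from sections of $S^+$ to sections of $S^-$, with a smooth kernel. Restricting that kernel to $(N\times\{y\})^2$ gives a smoothing operator $Q(y)$ on $L^2(S^+|_N)$. Its trace norm is bounded by a constant times a $C^l$-norm of the restricted kernel, for a fixed large $l$. For $T=D$ and $T=D_C$, set
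\[
Q_s^T:=T^+e^{-sT^-T^+},\qquad J_s^T(y):=\Tr\big(g\,Q_s^T(y)\big).
\]
We call $J^T_s(y)$ the \emph{flux} through $N\times\{y\}$.

\begin{Proposition}\label{prop inner}
For all $y>0$, the function $s\mapsto J_s^D(y)$ is in $L^1(0,\infty)$, and
\[
\Str_{M_y}(gP)=\int_{M_y^g}\AS_g(D)+\int_0^\infty J_s^D(y)\,ds.
\]
\end{Proposition}

\begin{Proposition}\label{prop outer}
For all $y>0$, the function $s\mapsto J_s^{D_C}(y)-J_s^D(y)$ is in $L^1(0,\infty)$, and
\[
\Str_{M\setminus M_y}(gP)=\int_0^\infty\big(J_s^{D_C}(y)-J_s^D(y)\big)\,ds.
\]
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The Fredholm property is in Lemma~\ref{lem gap}. Take $y=\xi(a')$. Adding the two propositions, we see that $J_s^{D_C}(y)$ is integrable in $s$, and that
\[
\ind_G(D)(g)=\Str_M(gP)=\int_{M_y^g}\AS_g(D)+\int_0^\infty J_s^{D_C}(y)\,ds.
\]
Write $A=A_{|\lambda_j|}$. By~\eqref{eq DC}, the operator $Q_s^{D_C}$ acts on the $j$th mode as $Ae^{-sA^*A}$ if $\lambda_j>0$, and as $-A^*e^{-sAA^*}=-(Ae^{-sA^*A})^*$ if $\lambda_j<0$. By~\eqref{eq F}, the trace $J_s^{D_C}(y)$ is therefore the absolutely convergent sum
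\[
J_s^{D_C}(y)=\sum_jz_j\sgn(\lambda_j)F_{|\lambda_j|}(s,y).
\]
This is the integrand in~\eqref{eq eta}. So~\eqref{eq eta} converges and~\eqref{eq main} holds.

Parts (a) and (b) follow by taking limits in~\eqref{eq main}. In (c), the terms for $\lambda$ and $-\lambda$ cancel. In (d), formula~\eqref{eq q} shows that $q_\lambda(y)\to\infty$ as $y\to\infty$. A bounded subset of the form domain of $\Delta_\lambda$ is then bounded in $H^1$ and has uniformly small $L^2$-tails. It is precompact in $L^2$ by Rellich's lemma, so $\Delta_\lambda$ has compact resolvent.
\end{proof}

\subsection{The inner part}\label{sec inner}

\begin{proof}[Proof of Proposition~\ref{prop inner}]
By~\eqref{eq normal}, Green's formula for smooth sections $u$ of $S^+$ and $v$ of $S^-$ reads
\[
\int_{M_y}\big(\langle v,D^+u\rangle-\langle D^-v,u\rangle\big)\,dm=(v(y),u(y))_{L^2(S^+|_N)}.
\]
For the operator $Q$ with kernel $v\otimes u^*$, this says that
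\[
\int_{M_y}\big(\tr(QD^-)(m,m)-\tr(D^-Q)(m,m)\big)\,dm=\Tr Q(y).
\]
By linearity and density in $C^\infty$, the same holds for every smooth kernel. Put $I_s(y):=\Str_{M_y}(ge^{-sD^2})$. Taking $Q=gQ_s^D$, we obtain
\begin{equation}\label{eq flux}
\frac{\partial}{\partial s}I_s(y)=J_s^D(y).
\end{equation}
As $s\to\infty$, \eqref{eq large} shows that $I_s(y)\to\Str_{M_y}(gP)$ and that $J^D_s(y)$ decays exponentially. It remains to show that $J_s^D(y)$ is integrable near $s=0$, and that $I_s(y)\to\int_{M_y^g}\AS_g(D)$ as $s\downarrow0$.

For $\chi\in C_c^\infty(0,\infty)$, the function $\psi=\int\chi(y)1_{M_y}\,dy$ is in $C_c^\infty(M)$. So (H2) gives
\begin{equation}\label{eq weak}
\lim_{s\downarrow0}\int\chi(y)I_s(y)\,dy=\int\chi(y)\Big(\int_{M_y^g}\AS_g(D)\Big)dy.
\end{equation}
Now insert (H1) into
\[
J_s^D(y)=\int_N\tr\big(g\,Q_s^D(g^{-1}n,y;n,y)\big)\,dn.
\]
The phase $n\mapsto d((g^{-1}n,y),(n,y))^2$ vanishes exactly on $N^g$. Its Hessian normal to $N^g$ is nondegenerate, since $1-g^{-1}$ is invertible on the normal bundle. So Laplace's method gives an expansion $J_s^D(y)\sim\sum_{k\geq k_0}\beta_k(y)s^{k/2}$, locally uniform in $y$, with continuous coefficients.

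By~\eqref{eq flux} and~\eqref{eq weak}, the integral $\int_t^1\int\chi(y)J_s^D(y)\,dy\,ds$ converges as $t\downarrow0$, for every $\chi$. This forces $\beta_k=0$ for $k\leq-2$. Hence $J_s^D(y)=O(s^{-1/2})$, locally uniformly in $y$. By~\eqref{eq flux} again, $I_s$ converges locally uniformly as $s\downarrow0$, and~\eqref{eq weak} identifies its limit.
\end{proof}

\subsection{The outer part}\label{sec outer}

Fix $y>0$. Let $\delta_j^\pm$ be $\delta_y\otimes e_j$, viewed as a distributional section of $S^\pm|_C$. Let $\mathcal B^\pm$ be an orthonormal basis of $\ker D^\pm$. Define
\[
k_j^T(s):=\big(Q_s^T(y)e_j,e_j\big)=\big(Te^{-sT^2}\delta_j^+,\delta_j^-\big),\qquad
m_j^\pm:=\sum_{u\in\mathcal B^\pm}\int_y^\infty|u_j(y')|^2\,dy'.
\]

\begin{Lemma}\label{lem mode}
For every $j$,
\[
\int_0^\infty\big(k_j^{D_C}(s)-k_j^D(s)\big)\,ds=m_j^+-m_j^-.
\]
\end{Lemma}

\begin{proof}
Let $\pm$ be the sign of $\lambda_j$. Consider
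\[
\omega(y'):=\exp\Big(-|\lambda_j|\int_y^{y'}h\Big),\qquad w:=1_{[y,\infty)}\,\omega\otimes e_j\ \in L^2(S^\pm|_C).
\]
The point of this choice is that $Dw=\pm\delta_j^\mp$. To be precise, let $u$ be a smooth section of $S^\mp|_C$ with $u$ and $Du$ in $L^2$. Then $(Du)_j\,\omega=\mp(u_j\omega)'$ by~\eqref{eq normal}. Both $u_j\omega$ and its derivative are integrable on $(y,\infty)$, so
\[
(Du,w)=\pm u_j(y)=\pm(u,\delta_j^\mp).
\]
Apply this to $u=e^{-sT^2}f$, for any $L^2$-section $f$ of $S^\mp$. We get $Te^{-sT^2}w=\pm e^{-sT^2}\delta_j^\mp$, for both $T=D$ and $T=D_C$. Hence the function $r^T(s):=(e^{-sT^2}w,\delta_j^\pm)$ satisfies
\begin{equation}\label{eq r}
\frac{dr^T}{ds}=\mp\big(Te^{-sT^2}\delta_j^\mp,\delta_j^\pm\big)=
\begin{cases}-\overline{k_j^T(s)}&\text{if }\lambda_j>0,\\[1mm] \phantom{-}k_j^T(s)&\text{if }\lambda_j<0.\end{cases}
\end{equation}
The difference $r^D(s)-r^{D_C}(s)$ tends to $0$ as $s\downarrow0$, by Lemma~\ref{lem local}. It tends to $(Pw,\delta_j^\pm)$ as $s\to\infty$, by~\eqref{eq large}.

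If $u\in\ker D^\pm$, then $u_j=u_j(y)\,\omega$ by~\eqref{eq normal}. Therefore
\[
(Pw,\delta_j^\pm)=\sum_{u\in\mathcal B^\pm}(w,u)\,u_j(y)=\sum_{u\in\mathcal B^\pm}|u_j(y)|^2\int_y^\infty\omega^2=m_j^\pm.
\]
This number is real, so by~\eqref{eq r} the integral in the lemma equals $\pm m_j^\pm$. Finally, if $u\in\ker D^\mp$, then $u_j$ is a square-integrable multiple of $1/\omega$, and hence zero. So $m_j^\mp=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop outer}]
The sum $\sum_j|k_j^{D_C}(s)-k_j^D(s)|$ is at most the trace norm of $Q_s^{D_C}(y)-Q_s^D(y)$. This norm is bounded as $s\downarrow0$ by Lemma~\ref{lem local}, and decays exponentially as $s\to\infty$ by~\eqref{eq large}. So it is integrable, and Fubini's theorem and Lemma~\ref{lem mode} give
\begin{align*}
\int_0^\infty\big(J_s^{D_C}(y)-J_s^D(y)\big)\,ds&=\sum_jz_j\int_0^\infty\big(k_j^{D_C}(s)-k_j^D(s)\big)\,ds\\
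&=\sum_jz_j(m_j^+-m_j^-).
\end{align*}
The last sum is $\Str_{M\setminus M_y}(gP)$, because $\int_{M\setminus M_y}\langle gu,u\rangle\,dm=\sum_jz_j\int_y^\infty|u_j|^2$ for each $u\in\mathcal B^\pm$.
\end{proof}

This completes the proof of Theorem~\ref{thm main}.

\section{Cylinders}\label{sec cyl}

The delocalised $\eta$-invariant of $D_N^+$ is
\[
\eta_g(D_N^+)=\int_0^\infty\Tr\big(gD_N^+e^{-s(D_N^+)^2}\big)\frac{ds}{\sqrt{\pi s}}.
\]
The case $\varphi=0$ of the next result is~\cite[Proposition~4.4]{HW}. The general case answers the question in~\cite[Section~2.5]{HW} whether the cusp contribution can be reduced to a simpler spectral term.

\begin{Proposition}\label{prop eta}
Under the hypotheses of Theorem~\ref{thm main}, $\eta_g^\varphi(D_N^+,a')=\eta_g(D_N^+)$ for all $a'>a$.
\end{Proposition}

\begin{proof}
If $\varphi=0$, then $\Delta_\lambda=-d^2/dy^2+\lambda^2$, and the method of images gives
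\[
2F_\lambda(s,y)=\frac{e^{-s\lambda^2}}{\sqrt{\pi s}}\Big(\lambda+\frac ys\,e^{-y^2/s}-\lambda e^{-y^2/s}\Big).
\]
The second and third terms have constant signs, and their integrals over $s$ are $e^{-2\lambda y}$ and $-e^{-2\lambda y}$. Since $\sum_je^{-2|\lambda_j|y}<\infty$, they cancel in~\eqref{eq eta}. The first term gives $\eta_g(D_N^+)$.

In general we make a conformal change, as in~\cite{Moroianu}. Extend $\varphi$ to a smooth $G$-invariant function on $M$, and multiply the metric by $e^{-2\varphi}$. The ends become cylindrical. The Dirac operator of the new metric, with the same twisting connection, is $D_0=e^{(p+1)\varphi/2}De^{-(p-1)\varphi/2}$; see~\cite{Hitchin}. It equals $\sigma(\partial_x+D_N)$ on $C$.

Multiplication by $e^{(p-1)\varphi/2}$ matches the solutions of $Du=0$ with those of $D_0u=0$. In both cases the modes are multiples of $e^{\mp\lambda_jx}$, and a solution is in $L^2$ exactly when its growing modes vanish. So $D$ and $D_0$ have the same equivariant index. Also $\AS_g(D)=\AS_g(D_0)$, because the twisting curvature, the curvature of the normal bundle of $M^g$, and the Pontryagin forms of $M^g$ are unchanged; for the last of these see~\cite{CS}. Applying~\eqref{eq main} to $D$ and to $D_0$ yields $\eta_g^\varphi(D_N^+,a')=\eta_g^0(D_N^+,a')$.
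\end{proof}

\begin{Example}\label{ex sign}
Let $M=(\R/2\pi\Z)\times\R$ be the flat cylinder, with coordinates $(\vartheta,r)$. Let $S^\pm=M\times\C$, and
\[
D^\pm=\pm\partial_r-i\partial_\vartheta+\alpha(r),
\]
where $\alpha$ is smooth and real, with $\alpha(r)=\frac12\sgn(r)$ for $|r|\geq1$. This is the Dirac operator twisted by the connection $d+i\alpha\,d\vartheta$. Take $Z=\{|r|\leq1\}$, $x=|r|$ and $a=1$. Let $g$ be the rotation through $\pi$. It has no fixed points, so the integral of $\AS_g(D)$ is zero.

The solutions of $D^\pm u=0$ in the $k$th Fourier mode are the multiples of
\[
e^{ik\vartheta}\exp\Big(\mp\int_0^r(k+\alpha)\Big).
\]
This is square-integrable only for $D^+$ and $k=0$. So $\ind_G(D)(g)=1$.

On the two ends, $D^+$ equals $\partial_x-i\partial_\vartheta+\frac12$ and $-(\partial_x+i\partial_\vartheta+\frac12)$. So $D_N^+$ is $\frac12-i\partial_\vartheta$ on one circle and $\frac12+i\partial_\vartheta$ on the other. Its eigenvalues are $k+\frac12$ for $k\in\Z$, and $g$ has trace $2(-1)^k$ on the corresponding eigenspace. Thus
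\[
\eta_g^0(D_N^+,a')=\eta_g(D_N^+)=4\lim_{t\downarrow0}\sum_{k\geq0}(-1)^k\erfc\big((k+\tfrac12)\sqrt t\big)=2.
\]
For the last equality, pair consecutive terms to get a Riemann sum for $-\frac12\int_0^\infty\erfc'=\frac12$. This agrees with~\eqref{eq main}, whereas the formula printed in~\cite{HW} gives $-1$ for the index.

Now change the metric conformally on the ends, by any $\varphi\in C_c^\infty(1,\infty)$ with $|\varphi'|<\frac12$. The cusps are weakly admissible. By Proposition~\ref{prop eta} and its proof, the index is still $1$ and~\eqref{eq eta} is still $2$. The printed formula gives $-e^{-2\varphi(a')}$, which depends on $a'$ if $\varphi\neq0$. So the density factor has to be removed as well.
\end{Example}

\end{document}
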